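\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

\title{Unrelated Machines of Few Types:\\ Faster Schemes and Arbitrary Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the assignment of $D$-dimensional jobs to $m$ unrelated machines
that fall into $K$ types. For the makespan and for every $L_p$-norm we give
a randomized $(1+\eps)$-approximation algorithm with running time
$(\log N)^{O(N)}$ plus a polynomial in the input length, where
$N=K\cdot O(1/\eps)^D\log(1/\eps)$. This improves the known schemes for
machine types. It also removes a factor $\log\log D$ from the upper exponent
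of the best known scheme for vector scheduling on identical machines. We then
give an approximation scheme for every monotone symmetric norm presented by
an oracle, at the price of a further factor $m^{O(1/\sqrt{\eps})}$. This
exponent is optimal: with two types and one dimension,
$m^{\Omega(1/\sqrt{\eps})}$ oracle queries are necessary. In particular,
there is no efficient approximation scheme for general norms. The lower
bound needs no complexity assumption.
\end{abstract}

\section{Introduction}

On unrelated machines the size of a job may depend arbitrarily on the machine
that runs it. In this generality the makespan cannot be approximated within a
factor below $3/2$ unless $\mathrm{P}=\mathrm{NP}$~\cite{LST}. Computing
platforms, however, usually consist of many copies of a few kinds of
processors. Bonifaci and Wiese~\cite{BW} showed that this structure helps.
If the machines fall into a constant number $K$ of types, there is a
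polynomial time approximation scheme (PTAS) for the makespan of jobs with a
constant number $D$ of dimensions, and another one for the $L_p$-norm of
one-dimensional jobs.

Two questions follow. How fast can such a scheme be in terms of $K$, $D$ and
the accuracy $\eps$? And for which objectives does a scheme exist? We address
both with one algorithm.

\paragraph{Related work.}
The makespan scheme of~\cite{BW} enumerates $(m+1)^{K\kappa}$ patterns, where
$m$ is the number of machines and $\kappa$ is at least exponential in
$1/\eps$. Gehrke et al.~\cite{GJKS} reduced the degree of the polynomial for
$D=1$. Jansen and Maack~\cite{JM} gave the first \emph{efficient} scheme
(EPTAS), in which the degree is an absolute constant. For $D=1$ the
superpolynomial term of its running time is
$2^{O(K\log K\cdot\eps^{-1}\log^4(1/\eps))}$, and they also give an EPTAS for
constant $D$. Berndt et al.~\cite{BBJMS} replaced $\log^4(1/\eps)$ by
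$\log^3(1/\eps)\log\log(1/\eps)$, in a model that also allows speeds. For the
$L_p$-norm with fixed $p$ and $D=1$, Kones and Levin~\cite{KL} gave an EPTAS.
It solves mixed integer programs whose number of integer variables is
exponential in $1/\eps$.

For identical machines and $D=1$, the best bound is
$2^{O(\eps^{-1}\log(1/\eps))}+O(n)$, due to Jansen~\cite{J26}, who builds on
Berndt et al.~\cite{BDJR}. For identical machines and general $D$, Bansal et
al.~\cite{BOVZ} obtain $\exp((1/\eps)^{O(D\log\log D)})+O(nD)$. They also
prove a lower bound of the shape $\exp((1/\eps)^{\Omega(D)})$ under the
Exponential Time Hypothesis. (Refutations of that hypothesis have recently
been announced, see~\cite{SH}. None of our results uses it.)

Load balancing under an arbitrary monotone symmetric norm was introduced by
Chakrabarty and Swamy~\cite{CS}. Ibrahimpur and Swamy~\cite{IS} gave a
$(2+\eps)$-approximation for unrelated machines and a PTAS for identical
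machines. We are not aware of an earlier scheme for such norms with two or
more types.

\paragraph{Our contribution.}
Let $|I|$ be the input length and let
\[
 N=K\,(C/\eps)^D\log(1/\eps),
\]
where $C$ is a sufficiently large absolute constant. We prove three results.
\begin{enumerate}
\item For the makespan and every $L_p$-norm of $D$-dimensional jobs there is a
randomized $(1+\eps)$-approximation algorithm with running time
$(\log N)^{O(N)}+|I|^{O(1)}$, and a deterministic one with running time
$N^{O(N)}+|I|^{O(1)}$ (Theorem~\ref{thm:lp}).
\item For every monotone symmetric norm there is one with running time
$m^{O(1/\sqrt\eps)}(\log N)^{O(N)}|I|^{O(1)}$ (Theorem~\ref{thm:norm}).
\item For norms given by an oracle, $m^{\Omega(1/\sqrt\eps)}$ queries are
necessary, already for $K=2$ and $D=1$ (Theorem~\ref{thm:lower}).
\end{enumerate}
For $D=1$ the first bound is
\[
 2^{O\left(\frac K\eps\,\log\frac1\eps\,\log\log\frac K\eps\right)}+|I|^{O(1)} .
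\]
Both this bound and its deterministic variant improve on~\cite{JM,BBJMS} for
the makespan and on~\cite{KL} for $L_p$-norms. For $K=1$ and general $D$ we
obtain $\exp((1/\eps)^{O(D)})+|I|^{O(1)}$, which removes the factor
$\log\log D$ of~\cite{BOVZ}.

The algorithm reduces the problem to mixed integer programs with at most $N$
integer variables. Several ingredients are known. Merging rounded jobs of
equal parity without error is due to~\cite{BDJR}. Describing a machine by a
tree of merges, so that all columns are short, is due to~\cite{J26}. Flow
rounding is used as in~\cite{JM}. Leaving small scales fractional and moving
the leftovers to a heavily loaded machine follows~\cite{EL,KL}. Guessing sums
of largest loads follows~\cite{CS,IS}. The doubly logarithmic dependence on
$K$ comes from the integer programming algorithm of Reis and
Rothvoss~\cite{RR}, which would also speed up the earlier schemes.

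We add four things. The first is a grid whose precision is relative to the
$L_1$-norm of a job. It has only $O(1/\eps)^D$ points per scale and is
compatible with merging. The second is a way to guess the support of a
solution with $O(N)$ bits. It starts from the counting argument of Eisenbrand
and Shmonin~\cite{ES}; a related enumeration of lexicographically minimal
solutions appears in~\cite{JOS}. The third is an enumeration of load profiles
with the optimal exponent, and the fourth is the matching lower bound.

The strongest statement one could hope for is an EPTAS for all monotone
symmetric norms whose running time is single exponential in $K$. We disprove
the first half of this statement and determine the correct exponent of $m$ up
to a constant factor. We do \emph{not} settle the second half: our exponent
is $N\log\log N$ rather than $N$ (see Remark~\ref{rem:open}). For the same
reason, when $K=D=1$ the makespan bound of~\cite{J26} is better than ours by a
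factor $\log\log(1/\eps)$ in the exponent.

\section{Problem Definitions}

There is a set $J$ of $n$ jobs, and there are $m$ machines, of which
$m_k\ge1$ have type $k\in\{1,\dots,K\}$. On a machine of type $k$, job $j$ has
a nonzero size $c_{k,j}\in\Z_{\ge0}^D$. A schedule assigns every job to one
machine. The \emph{load} $L_i\in\R^D$ of machine $i$ is the sum of the sizes
of its jobs. Vectors are compared coordinatewise, and logarithms are binary.

\paragraph{Objectives.}
A norm is \emph{monotone symmetric} if it is invariant under permutations and
sign changes of the coordinates. We are given two such norms, $g$ on $\R^D$
and $f$ on $\R^m$. The \emph{cost vector} of a schedule is
$\lambda=(g(L_1),\dots,g(L_m))$, and the task is to minimize $f(\lambda)$.
The two problems of~\cite{BW} are the case where $f$ and $g$ are
$L_\infty$-norms, and the case where $D=1$ and $f$ is an $L_p$-norm. We access
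$f$ and $g$ only by evaluating them, and relative precision $O(\eps)$
suffices.

For $x\in\R^D$ we write $\|x\|$ for the $L_1$-norm, and we put
$u=(1/D,\dots,1/D)$. We scale $g$ so that $g(1,\dots,1)=1$. For $x\ge0$ the
average of the cyclic shifts of $x$ is $\|x\|u$. Hence
\begin{equation}\label{eq:g}
 \|x\|/D=g(\|x\|u)\le g(x)\le\|x\| .
\end{equation}
Let $Z=\sum_j\max_k\|c_{k,j}\|$. Every cost vector satisfies
$1/D\le\|\lambda\|_\infty\le\|\lambda\|_1\le Z$.

In the algorithms we assume that $1/\eps$ is an integer and that
$\eps\le1/100$. We prove ratios $1+O(\eps)$ with an absolute implied
constant, so rescaling $\eps$ only changes $C$.

\paragraph{Mixed integer programs.}
Reis and Rothvoss~\cite{RR} prove the following. Given a separation oracle
for a convex body $P\subseteq\R^d$ inside the Euclidean ball of radius $r$, a
randomized algorithm with high probability finds a point of $P\cap\Z^d$ or
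correctly decides that there is none. Its running time is
$(\log 2d)^{O(d)}$ times a polynomial in $\log r$.

Consequently, a bounded mixed integer linear program with $d$ integer
variables can be solved in time $(\log2d)^{O(d)}$ times a polynomial in its
encoding length. Indeed, project its relaxation onto the integer variables.
The projection is a rational polytope described by inequalities of polynomial
encoding length. Adding an exponentially small cube therefore makes it
full-dimensional without creating integer points. Linear programming provides
the separation oracle and recovers the continuous variables. The algorithms
of Lenstra and Kannan~\cite{Len,Kan} solve the same problem deterministically,
with $d^{O(d)}$ in place of $(\log 2d)^{O(d)}$.

\section{Makespan and $L_p$-norm Minimization of Multidimensional Jobs}
\label{sec:main}

The plan is as follows. Each machine starts with one slot. Slots are split
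into smaller slots according to fixed rules, and jobs are matched to slots of
their rounded size. A linear program counts how often each slot and each rule
is used. Only the slots and rules near the largest scale of a type need
integral counts, and only few of those rules need to be used at all.

We first define the slot sizes. Let $Q=D/\eps$, and for integers $s\ge0$ let
\[
 G_s=\{a\in(2^s/Q)\,\Z_{\ge0}^D:\ 2^s\le\|a\|<2^{s+1}\}.
\]
We call $s$ the \emph{scale} of the elements of $G_s$. Let $G$ be the union of
the sets $G_s$ with $s\le\log Z+1$. The proofs of the next two statements are
in the appendix.

\begin{proposition}\label{prop:grid}
\textup{(a)} $|G_s|\le\Gamma:=(6/\eps)^D$.
\textup{(b)} For every $x\ge0$ with $\|x\|\ge1$ there is a point
$\up x\in\bigcup_sG_s$ with $x\le\up x\le x+2\eps\|x\|u$.
\textup{(c)} Among any $2^D+1$ elements of $G_s$, not necessarily distinct,
there are two whose sum lies in $G_{s+1}$.
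\end{proposition}

Put $q=(D+2)2^D+1$ and $\omega=\lceil\log(1/\eps)\rceil+2D+6$. A \emph{rule}
consists of a \emph{head} $a\in G$ and a nonempty multiset of at most $q$
\emph{children} from $G\setminus\{a\}$ such that
\begin{itemize}
\item the sum of the children is at most $a$, and
\item the scale of each child is at least the scale of $a$ minus $\omega$.
\end{itemize}
Every child has strictly smaller norm than the head. The \emph{scale} of a
rule is the scale of its head. The number of rules of a given scale is at most
\[
 R:=\Gamma\,((\omega+1)\Gamma+1)^q,\qquad\text{and}\qquad
 \log R=2^{O(D)}\log(1/\eps).
\]

\begin{lemma}\label{lem:tree}
Consider a nonempty set of jobs with total size $L$ on type $k$. There is a
rooted tree with labels in $G$ that has one leaf, labelled $\up{c_{k,j}}$, for
each job $j$ of the set, in which every inner node forms a rule with its
children, and whose root label $a$ satisfies $g(a)\le(1+18\eps)g(L)$.
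\end{lemma}

We express the objective through budgets. A \emph{budget} is a pair
$(\varphi,b)$, where $b\in\Q_{\ge0}$ and $\varphi:\Q_{\ge0}\to\Q_{\ge0}$ is an
efficiently computable function with $\varphi(0)=0$. A vector
$\mu\in\Q_{\ge0}^m$ \emph{meets} the budget if $\sum_i\varphi(\mu_i)\le b$.
Fix a set $\Phi$ of polynomially many budgets. For each $a\in G$ fix a
rational number $\gamma(a)\in[g(a),(1+\eps)g(a)]$.

For a rule $r$, let $A_r(a)$ be the multiplicity of $a$ among its children,
minus $1$ if $a$ is its head. Let $J_{k,a}=\{j:\up{c_{k,j}}=a\}$. The program
Slot-LP has nonnegative variables $x_{k,j}$ (job $j$ goes to type $k$),
$w_{k,a}$ (the number of machines of type $k$ that start with slot $a$) and
$z_{k,r}$ (the number of uses of rule $r$ on type $k$). Its constraints are
\begin{align}
 \sum_k x_{k,j}&=1 &&\forall j\in J,\label{eq:job}\\
 \sum_{j\in J_{k,a}}x_{k,j}&\le w_{k,a}+\sum_rA_r(a)\,z_{k,r}
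   &&\forall k,\ \forall a\in G,\label{eq:slot}\\
 \sum_a w_{k,a}&\le m_k &&\forall k,\label{eq:mach}\\
 \sum_{k,a}\varphi(\gamma(a))\,w_{k,a}&\le b
   &&\forall(\varphi,b)\in\Phi.\label{eq:budget}
\end{align}
The feasible region is bounded. This follows from~\eqref{eq:mach} and
from~\eqref{eq:slot}, by induction on decreasing $\|a\|$.

\begin{lemma}\label{lem:unfold}
Let $x,w,z$ be nonnegative integral vectors that satisfy~\eqref{eq:job}
and~\eqref{eq:slot}. Create $w_{k,a}$ initial slots of size $a$ for type $k$.
Then one can distribute the jobs among the initial slots so that each slot of
size $a$ receives total size at most $a$.
\end{lemma}
\begin{proof}
Fix $k$ and go through the sizes $a$ by decreasing norm. When we reach $a$,
all rules with a child $a$ have been applied. By~\eqref{eq:slot} there are
enough slots of size $a$ to give one to each job of $J_{k,a}$ with
$x_{k,j}=1$ and one to each use of a rule with head $a$. A use of a rule
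replaces its slot by the children, whose sum is at most $a$. \qed
\end{proof}

Now let $\lambda^*$ be the cost vector of some schedule, and assume:
\begin{equation}\label{eq:hyp}
 \text{every rational $\mu$ with $0\le\mu\le(1+20\eps)\lambda^*$
 meets all budgets in $\Phi$.}
\end{equation}
Apply Lemma~\ref{lem:tree} to each nonempty machine of this schedule, and
count the root labels and the rules in the trees. This gives an integral
solution of Slot-LP, which we call the \emph{reference solution}.
Constraint~\eqref{eq:slot} holds with equality, since every node is either a
root or a child, and either a leaf or a head. Constraint~\eqref{eq:budget}
holds because $(1+\eps)(1+18\eps)\le1+20\eps$.

We guess some features of the reference solution. Let $H$ be the largest scale
of a root, and let $\tau=\lceil\log K\rceil$. Type $k$ is \emph{heavy} if one
of its roots has scale greater than $H-\tau$. In that case let $h_k$ be the
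largest scale of its roots. Otherwise the type is \emph{light}, and
$h_k=H-\tau$. There are $O(\log 2Z)\cdot(\tau+1)^K$ possibilities for $H$ and
the numbers $h_k$. We set $w_{k,a}=0$ and $z_{k,r}=0$ for all slots and rules
of scale greater than $h_k$, and we add the constraints
\begin{equation}\label{eq:top}
 \sum_{a\in G_{h_k}}w_{k,a}\ge1\qquad\text{for all heavy types $k$.}
\end{equation}

Let $\Lambda=\lceil\log(12RD/\eps)\rceil$. A slot size or a rule is
\emph{high} for type $k$ if its scale lies in $(h_k-\Lambda,h_k]$. It is
\emph{low} if its scale is at most $h_k-\Lambda$. We want the high variables
to be integral, but there are too many high rules. The next lemma selects few
of them. Its point is that the number of possible selections is only
exponential in their size, whatever the number of rules.

\begin{lemma}\label{lem:support}
Let $A$ be an integer matrix with $\rho$ rows and $\nu$ columns, each of
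$L_1$-norm at most $\Delta$, where $\Delta\ge2$. In time
$\Delta^{O(\rho)}\nu^{O(1)}$ one can compute a family $\mathcal S$ of
$\Delta^{O(\rho)}$ sets of at most $8\rho\log\Delta$ columns each, with the
following property. For every $z\in\Z_{\ge0}^\nu$ there is a
$z'\in\Z_{\ge0}^\nu$ with $Az'=Az$ whose support lies in $\mathcal S$.
\end{lemma}
\begin{proof}
Call $y\in\Z_{\ge0}^\nu$ \emph{minimal} if it is lexicographically smallest
among the nonnegative integer vectors with image $Ay$. Let $z'$ be the minimal
vector with image $Az$, and let $S$ be its support. Every integer vector $y$
with $0\le y\le z'$ is minimal as well. Otherwise we could replace $y$ inside
$z'$ by a smaller vector with the same image. In particular, the indicator
vectors of all subsets of $S$ are minimal, so their images are distinct.

At most $V(t):=(2e(1+t/\rho))^\rho$ vectors of $\Z^\rho$ have $L_1$-norm at
most $t$. Thus $2^{|S|}\le V(\Delta|S|)$. For $\xi=|S|/\rho$ this reads
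$2^\xi\le2e(1+\Delta\xi)$, which fails for $\xi\ge8\log\Delta$. Hence
$|S|\le\sigma:=\lfloor8\rho\log\Delta\rfloor$.

The set $S$ is determined by the sum of its columns, and this sum is one of
$V(\Delta\sigma)=\Delta^{O(\rho)}$ vectors. For each such vector $v$, put into
$\mathcal S$ the support of the lexicographically smallest $0/1$ vector with
image $v$ and at most $\sigma$ ones, if there is one. Then $S\in\mathcal S$.
To compute these vectors, scan the columns from last to first and store the
smallest suffix for each pair of a partial sum and a number of ones. \qed
\end{proof}

We apply the lemma to the columns $A_r$ of the high rules of type $k$. They
are supported on at most $\rho=(\Lambda+\omega)\Gamma$ rows, and we can take
$\Delta=q+1$. Slot-LP depends on $z_k$ only through $\sum_rA_rz_{k,r}$. So we
may replace the high part of $z_k$ in the reference solution by a vector whose
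support $S_k$ lies in $\mathcal S$. We guess $S_k$ and set the variables of
all other high rules of type $k$ to zero. We require integrality of $z_{k,r}$
for $r\in S_k$ and of $w_{k,a}$ for high $a$. Call the resulting program
Slot-MILP. For the correct guesses it is feasible. Its number of integer
variables is at most
\[
 9K\rho\log(q+1)=K\,(6/\eps)^D\,2^{O(D)}\log(1/\eps)\le N .
\]
There are $2^{O(N)}$ choices for $(S_1,\dots,S_K)$. Since
$R\le2^\Lambda\le2^N$, the encoding length of Slot-MILP is
$2^{O(N)}|I|^{O(1)}$.

\begin{lemma}\label{lem:round}
For the correct guesses, any solution of Slot-MILP can be turned into a
schedule whose cost vector satisfies $\lambda\le(1+\eps)\mu+\eta$, where $\mu$
meets all budgets, $\eta\ge0$, and
$\|\eta\|_1\le2\eps\|\lambda^*\|_\infty$.
\end{lemma}
\begin{proof}
Round $w$ down and $z$ up. Next, find an integral vector $\bar x\ge0$ that
satisfies~\eqref{eq:job} and
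\[
 \sum_{j\in J_{k,a}}\bar x_{k,j}\le\Big\lceil\sum_{j\in J_{k,a}}x_{k,j}\Big\rceil
 \qquad\text{for all $k$ and $a$.}
\]
This is a bipartite flow problem with integral capacities and the fractional
solution $x$, so $\bar x$ exists.

Suppose that $a$ is not low for $k$. Then no low rule has $a$ as its head or
as a child. The right-hand side of~\eqref{eq:slot} is therefore an integer
that has not changed, and the constraint still holds.

Suppose that $a$ is low. The left-hand side of~\eqref{eq:slot} has grown by
less than $1$. The right-hand side has lost less than $1$ through $w_{k,a}$,
and less than $1$ through each rule with head $a$. We restore the constraint
by adding two \emph{extra} initial slots of size $a$, and one more for each
rule with head $a$. The norms of the extra slots of type $k$ sum to at most
\begin{equation}\label{eq:extra}
 \sum_{s\le h_k-\Lambda}(2\Gamma+R)\,2^{s+1}\le12R\,2^{h_k-\Lambda}
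 \le\eps\,2^{h_k}/D .
\end{equation}

Distribute the jobs by Lemma~\ref{lem:unfold}. By~\eqref{eq:mach}, each
initial slot that is not extra can have its own machine. Put $\mu_i=\gamma(a)$
if machine $i$ gets a slot of size $a$, and $\mu_i=0$ if it gets none. Since
$w$ was rounded down and $\varphi\ge0$, the vector $\mu$ meets all budgets.

It remains to place the extra slots. If type $k$ is heavy, then
by~\eqref{eq:top} and integrality some machine $i$ of this type has a slot of
scale $h_k$. By~\eqref{eq:g} it satisfies $\mu_i\ge2^{h_k}/D$. We put all
extra slots of type $k$ on $i$. By~\eqref{eq:g} and~\eqref{eq:extra} its cost
is at most $(1+\eps)\mu_i$. If type $k$ is light, we put them on any machine
of type $k$ and record the additional cost in $\eta$. Then
\[
 \|\eta\|_1\le K\eps\,2^{H-\tau}/D\le\eps\,2^H/D
 \le\eps(1+18\eps)\|\lambda^*\|_\infty ,
\]
where the last step applies~\eqref{eq:g} and Lemma~\ref{lem:tree} to a root of
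scale $H$. \qed
\end{proof}

Every monotone symmetric norm satisfies $f(\eta)\le\|\eta\|_1f(e_1)$ and
$\|\lambda^*\|_\infty f(e_1)\le f(\lambda^*)$. Also $K\le N$, so the total
number of guesses is $(\log N)^{O(N)}|I|^{O(1)}$. Solving and rounding
Slot-MILP for all guesses gives the following.

\begin{lemma}\label{lem:core}
Given $\Phi$, one can compute a list of schedules in time
$(\log N)^{O(N)}|I|^{O(1)}$ with the following property. If a cost vector
$\lambda^*$ satisfies~\eqref{eq:hyp}, then with high probability the list
contains a schedule with
\[
 f(\lambda)\le(1+\eps)f(\mu)+2\eps f(\lambda^*)
\]
for some $\mu$ that meets all budgets. A deterministic version takes time
$N^{O(N)}|I|^{O(1)}$.
\end{lemma}

For $L_p$-norms a single budget is enough. Let $\lambda^*$ be optimal, with
value $\opt\in[1/D,Z]$. We guess a power $B$ of $1+\eps$ with
\[
 (1+20\eps)\opt\le B\le(1+\eps)(1+20\eps)\opt .
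\]
For $p=\infty$, let $b=0$, let $\varphi(t)=1$ for $t>B$, and let
$\varphi(t)=0$ otherwise. For $p<\infty$, let $b=1$ and choose a rational
$\varphi(t)\ge0$ with
\[
 \min\{(t/B)^p,2\}-\eps/m\le\varphi(t)\le(t/B)^p .
\]
In both cases~\eqref{eq:hyp} holds, and every $\mu$ that meets the budget has
$\|\mu\|_p\le(1+\eps)B$. So the best schedule in the lists of
Lemma~\ref{lem:core} has value $(1+O(\eps))\opt$. The inequality
$XY\le X^2+Y^2$ makes the running time additive. We have proved the main
theorem of this section.

\begin{theorem}\label{thm:lp}
Let $f$ be the $L_p$-norm, where $1\le p\le\infty$ is part of the input, and
let $g$ be any monotone symmetric norm. For $D$-dimensional jobs on machines
of $K$ types, a $(1+\eps)$-approximate schedule can be found with high
probability in time $(\log N)^{O(N)}+|I|^{O(1)}$, and deterministically in
time $N^{O(N)}+|I|^{O(1)}$.
\end{theorem}

\begin{remark}\label{rem:open}
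For the makespan only $\|\eta\|_\infty$ matters, so we can take $\tau=0$. The
algorithm then solves $2^{O(N)}|I|^{O(1)}$ programs with at most $N$ integer
variables each. A $2^{O(d)}$-time algorithm for finding integer points in
$d$-dimensional convex bodies would thus give running time
$2^{O(N)}+|I|^{O(1)}$. We do not know how to reach this bound without such an
algorithm.
\end{remark}

\section{Minimization of Arbitrary Symmetric Norms}

For a general norm we guess the shape of the sorted optimal cost vector and
impose it through budgets. For $y\in\R_{\ge0}^m$, let $\Top_\ell(y)$ be the
sum of the $\ell$ largest entries of $y$. Write $y\preceq v$ if
$\Top_\ell(y)\le\Top_\ell(v)$ for all $\ell$. It is classical that
$y\preceq v$ implies $f(y)\le f(v)$ for every monotone symmetric norm
$f$~\cite{MOA}. We assume $m\ge2$.

Guessing the values $\Top_\ell$ along a geometric sequence of indices leads to
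$m^{O(1/\eps)}$ cases. But $\Top_\ell$ is concave in $\ell$, and there are
much smaller nets for concave functions. This gives the next lemma, which is
proved in the appendix.

\begin{lemma}\label{lem:net}
In time $(2^{O(1/\eps)}+m^{O(1/\sqrt\eps)})|I|^{O(1)}$ one can compute a set
$\mathcal V$ of $m^{O(1/\sqrt\eps)}|I|^{O(1)}$ nonincreasing vectors in
$\Q_{\ge0}^m$ with the following property. For every $y\in\R_{\ge0}^m$ with
$1/D\le\|y\|_\infty\le2Z$ there is a $v\in\mathcal V$ with
$y\preceq v\preceq(1+10\eps)y$.
\end{lemma}

For $v\in\mathcal V$, let $\Phi_v$ consist of the $m$ budgets
\[
 \varphi_\ell(t)=(t-v_\ell)_+,\qquad b_\ell=\sum_i(v_i-v_\ell)_+,
 \qquad \ell=1,\dots,m,
\]
where $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:major}
A vector $\mu$ meets all budgets in $\Phi_v$ if and only if $\mu\preceq v$.
\end{lemma}
\begin{proof}
For every $t$ we have
$\sum_i(\mu_i-t)_+=\max_{0\le\ell\le m}(\Top_\ell(\mu)-\ell t)$, and the same
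identity holds for $v$. So $\mu\preceq v$ implies that $\mu$ meets the
budgets. Conversely, if $\mu$ meets them, then
$\Top_\ell(\mu)\le\ell v_\ell+\sum_i(\mu_i-v_\ell)_+\le\ell v_\ell+b_\ell
=\Top_\ell(v)$. \qed
\end{proof}

We run the algorithm of Lemma~\ref{lem:core} with each $\Phi_v$ and return the
best schedule found. Let $\lambda^*$ be optimal, and let $v$ be the vector
that Lemma~\ref{lem:net} provides for $y=(1+20\eps)\lambda^*$. By
Lemma~\ref{lem:major}, condition~\eqref{eq:hyp} holds for $\Phi_v$, and every
$\mu$ that meets these budgets satisfies
\[
 f(\mu)\le f(v)\le(1+10\eps)(1+20\eps)f(\lambda^*).
\]
This yields the following theorem.

\begin{theorem}\label{thm:norm}
Let $f$ and $g$ be monotone symmetric norms given by value oracles. For
$D$-dimensional jobs on machines of $K$ types, a $(1+\eps)$-approximate
schedule can be found with high probability in time
$m^{O(1/\sqrt\eps)}(\log N)^{O(N)}|I|^{O(1)}$, and deterministically in time
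$m^{O(1/\sqrt\eps)}N^{O(N)}|I|^{O(1)}$.
\end{theorem}

\section{A Matching Lower Bound for Symmetric Norms}

We now show that the factor $m^{O(1/\sqrt\eps)}$ cannot be improved. We build
an instance with many schedules that are almost optimal for the $L_2$-norm and
whose sorted cost vectors are far apart. We then lower the norm slightly
around one of them. As usual in oracle lower bounds, the algorithm has to
search for the place where the norm was changed.

Let $0<\eps\le2^{-15}$, and put
\[
 \kappa=\lfloor(2^{15}\eps)^{-1/2}\rfloor,\qquad \alpha=2^{-14}\kappa^{-2}.
\]
Then $\alpha/2\ge\eps$. Let $P$ be any integer with $P\ge128$ and
$2^P\ge3\kappa$. There is one \emph{gadget} for each pair $(s,i)$ of integers
with $0\le s<P$ and $\kappa\le i<2\kappa$. For each $t\in\{0,\dots,7\}$, the
gadget contains $4^s$ jobs of \emph{length} $2^{-s}(8i+t)$. Let $S$ be the sum
of the squared lengths of all jobs, and let $\theta=\lceil\sqrt S\rceil$. We
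have
\[
 512P\kappa^3\le S\le2048P\kappa^3 .
\]
There are $n$ machines of the first type and one machine of the second type.
A job of length $b$ has size $b$ on the first type and size $b^2/\theta$ on
the second. Multiplying all sizes by $\theta4^P$ makes them integers. The
number of machines is $m=n+1\le3\kappa4^P\le8^P$.

The sets $\{0,3,5,6\}$ and $\{1,2,4,7\}$ have the same cardinality, the same
sum and the same sum of squares (Prouhet's partition). For
$\sigma\in\{0,1\}^{P\kappa}$ we define a schedule as follows. In each gadget,
the corresponding bit of $\sigma$ selects one of the two sets. The jobs whose
index $t$ lies in the selected set go to separate machines of the first type.
All other jobs go to the machine of the second type. Let $v_\sigma$ be the
cost vector of this schedule, sorted in nonincreasing order.

\begin{lemma}\label{lem:sphere}
All vectors $v_\sigma$ have the same $L_2$-norm $\varrho$. Every cost vector
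satisfies $\|\lambda\|_2\ge(1-\alpha/2)\varrho$. If $\sigma$ and $\sigma'$
differ in at least $P\kappa/4$ bits, then
$\|v_\sigma-v_{\sigma'}\|_2^2\ge8\alpha\varrho^2$.
\end{lemma}
\begin{proof}
In a given schedule, let $X$ be the sum of the squared lengths of the jobs on
the second type. Then
\[
 \|\lambda\|_2^2\ge X^2/\theta^2+S-X\ge S-\theta^2/4 .
\]
For the schedule of $\sigma$ we have $X=S/2$, and the first inequality is
tight. So $\varrho^2=S^2/(4\theta^2)+S/2$, which lies in $[S/2,S]$. Since
$0\le\theta^2-S<2\theta$, we get
\[
 \varrho^2-(S-\theta^2/4)=\frac{(\theta^2-S)^2}{4\theta^2}\le1 .
\]
Thus every schedule has $\|\lambda\|_2\ge(1-\varrho^{-2})\varrho$, and
$\varrho^{-2}\le1/(256P\kappa^3)\le\alpha/2$.

In the schedule of $\sigma$, the machine of the second type has load
$S/(2\theta)\ge\sqrt S/4\ge16\kappa$. This exceeds every length, so it is the
first entry of $v_\sigma$. The lengths of different gadgets lie in disjoint
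intervals, and gadget $(s,i)$ contributes $4\cdot4^s$ entries whatever its bit
is. So each gadget occupies the same positions in all vectors $v_\sigma$.
Flipping its bit changes each of these entries by exactly $2^{-s}$, which adds
$4$ to the squared distance. Hence
\[
 \|v_\sigma-v_{\sigma'}\|_2^2\ge P\kappa\ge\frac{S}{2048\kappa^2}
 \ge8\alpha\varrho^2 . \qquad\qed
\]
\end{proof}

By the Gilbert--Varshamov bound there is a set
$\mathcal C\subseteq\{0,1\}^{P\kappa}$ with pairwise Hamming distances at
least $P\kappa/4$ and $|\mathcal C|\ge2^{P\kappa/6}\ge m^{\kappa/18}$. For
$x\in\R^m$, let $x^\downarrow$ list the absolute values of the entries of $x$
in nonincreasing order. For $\sigma\in\mathcal C$ define
\[
 f_\sigma(x)=\max\big\{\langle w,x^\downarrow\rangle:\
 w_1\ge\dots\ge w_m\ge0,\ \|w\|_2\le1,\
 \langle w,v_\sigma\rangle\le(1-\alpha)\varrho\big\}.
\]
This is a maximum of monotone symmetric seminorms, and $w=e_1/2$ is allowed.
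So $f_\sigma$ is a monotone symmetric norm. By definition,
$f_\sigma(v_\sigma)\le(1-\alpha)\varrho$.

\begin{lemma}\label{lem:hide}
For each $x\in\R^m$ there is at most one $\sigma\in\mathcal C$ with
$f_\sigma(x)\ne\|x\|_2$.
\end{lemma}
\begin{proof}
Let $x\ne0$ and $w=x^\downarrow/\|x\|_2$. If $w$ is allowed in the definition
of $f_\sigma$, then $f_\sigma(x)=\|x\|_2$ by the Cauchy--Schwarz inequality.
Otherwise $\|w-v_\sigma/\varrho\|_2<\sqrt{2\alpha}$. If this held for two
elements $\sigma,\sigma'$ of $\mathcal C$, we would get
$\|v_\sigma-v_{\sigma'}\|_2<\sqrt{8\alpha}\,\varrho$, contrary to
Lemma~\ref{lem:sphere}. \qed
\end{proof}

Consider an algorithm that makes at most $Y$ queries, and fix its random bits.
Run it with the answers of the $L_2$-norm. By Lemma~\ref{lem:hide}, for all
but at most $Y+1$ elements $\sigma\in\mathcal C$, the norm $f_\sigma$ agrees
with the $L_2$-norm on all queries and on the cost vector of the output. For
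such a $\sigma$ the algorithm behaves in the same way when it is given
$f_\sigma$. By Lemma~\ref{lem:sphere}, its approximation ratio is then at
least
\[
 \frac{1-\alpha/2}{1-\alpha}>1+\frac\alpha2\ge1+\eps .
\]
Averaging over the random bits, we find a $\sigma$ for which the algorithm
succeeds with probability at most $(Y+1)/|\mathcal C|$. This proves our last
theorem.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le2^{-15}$ and $\kappa=\lfloor(2^{15}\eps)^{-1/2}\rfloor$. For
infinitely many $m$ there is an instance with $K=2$, $D=1$, $m$ machines and
encoding length polynomial in $m$ for which the following holds. Suppose that
an algorithm, given an exact value oracle for an arbitrary monotone symmetric
norm $f$, finds a $(1+\eps)$-approximate schedule with probability at least
$1/2$. Then it makes at least
$\frac12m^{\kappa/18}-1=m^{\Omega(1/\sqrt\eps)}$ queries in the worst case.
In particular, there is no EPTAS in the oracle model.
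\end{theorem}

\appendix
\section{Appendix}

\begin{proof}[of Proposition~\ref{prop:grid}]
(a) After scaling by $Q/2^s$, the elements of $G_s$ are nonnegative integer
vectors with sum less than $2Q$. Their number is at most
$\binom{2Q+D}{D}\le(e(2/\eps+1))^D\le\Gamma$.

(b) Let $2^s\le\|x\|<2^{s+1}$. Round the coordinates of $x$ up to multiples of
$2^s/Q$. If the result has norm less than $2^{s+1}$, it lies in $G_s$.
Otherwise round $x$ up to multiples of $2^{s+1}/Q$ instead. The norm of this
vector is at least $2^{s+1}$ and less than $(1+\eps)2^{s+1}$, so it lies in
$G_{s+1}$. In both cases each coordinate grows by at most
$2^{s+1}/Q\le2\eps\|x\|/D$.

(c) After scaling by $Q/2^s$, two of the vectors are congruent modulo $2$.
Their sum lies in $(2^{s+1}/Q)\Z^D$ and has norm in $[2^{s+1},2^{s+2})$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tree}]
Start with one \emph{item} $\up{c_{k,j}}$ for each job. The sum $L'$ of the
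items satisfies $L'\le L+2\eps\|L\|u$. As long as some scale has more than
$2^D$ items, use Proposition~\ref{prop:grid}(c) to replace two of them by
their sum. Each such step is a rule with two children and leaves $L'$
unchanged. In the end there are at most $2^D$ items of each scale.

Let $s_0$ be the largest scale of an item, so that $2^{s_0}\le\|L'\|$. Put
$\beta=D+2$ and $s_t=s_0-t\beta$. \emph{Block} $t$ consists of the items with
scale in $(s_t-\beta,s_t]$. Let $B_t$ be their sum, and let $T$ be the last
nonempty block. Each block has at most $\beta2^D=q-1$ items, and
\[
 \|B_t\|\le2^D\sum_{s\le s_t}2^{s+1}\le2^{s_t+\beta}.
\]
Set $a_{T+1}=0$, and for $t=T,\dots,0$ define
\[
 y_t=a_{t+1}+B_t+\eps2^{s_t}u,\qquad a_t=\up{y_t}.
\]
This is well defined, because $\|y_t\|\ge\|B_T\|\ge1$. We claim that
\begin{equation}\label{eq:at}
 \eps2^{s_t}\le\|a_t\|\le2^{s_t+\beta+1}.
\end{equation}
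The lower bound is immediate. The upper bound follows by downward induction.
We have $\|a_{t+1}\|\le2^{s_t+1}$ and $\beta\ge3$, so
\[
 \|a_t\|\le(1+2\eps)\big(2^{s_t+1}+2^{s_t+\beta}+\eps2^{s_t}\big)
 \le2^{s_t+\beta+1}.
\]

Make $a_t$ the parent of the items of block $t$ and, if $t<T$, of $a_{t+1}$.
There are between $1$ and $q$ children. Their sum is at most $a_t$, and each
of them differs from $a_t$ because of the term $\eps2^{s_t}u$. Each child has
norm at least $\eps2^{s_t-\beta}$. By~\eqref{eq:at}, the scales of a child and
of $a_t$ differ by at most $\log(1/\eps)+2\beta+2\le\omega$. So every inner
node forms a rule with its children.

It remains to bound the root $a_0$. We have
$a_t\le a_{t+1}+B_t+\delta_tu$, where $\delta_t=\eps2^{s_t}+2\eps\|y_t\|$.
For $t\ge1$, \eqref{eq:at} gives $\|y_t\|\le2^{s_{t-1}+1}$. Hence
$\delta_t\le5\eps2^{s_{t-1}}$, and $\sum_{t\ge1}\delta_t\le6\eps\|L'\|$. For
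$t=0$ we have $\|y_0\|\le2^{s_0+1}+\|L'\|+\eps2^{s_0}\le4\|L'\|$, so
$\delta_0\le9\eps\|L'\|$. Summing over $t$ gives
\[
 a_0\le L'+15\eps\|L'\|u\le L+18\eps\|L\|u .
\]
By~\eqref{eq:g} this implies $g(a_0)\le(1+18\eps)g(L)$. It also implies
$\|a_0\|\le2Z$, so all labels lie in $G$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:net}]
Let $\mathcal F$ be the class of concave functions $F$ on $[1,2]$ with
$F(1)\in[0,2]$ and all slopes in $[0,2]$. We use Bronshtein's
theorem~\cite{Bro}: a class of uniformly bounded, uniformly Lipschitz concave
functions on an interval can be covered by $2^{O(1/\sqrt\eps)}$ balls of
radius $\eps$ in the supremum norm. Hence any subset of $\mathcal F$ with
pairwise distances greater than $\eps$ has size $2^{O(1/\sqrt\eps)}$.

We first compute a net for $\mathcal F$. Consider the piecewise linear members
of $\mathcal F$ whose breakpoints, slopes and value at $1$ are multiples of
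$\eps$. Their slope sequences are monotone, so there are $2^{O(1/\eps)}$ of
them. Every $F\in\mathcal F$ is within $4\eps$ of one of them: interpolate $F$
at the multiples of $\eps$, and then round the slopes and the value at $1$
down. Among these functions, greedily select a maximal subset $\mathcal F_0$
with pairwise distances greater than $\eps$. Then
$|\mathcal F_0|=2^{O(1/\sqrt\eps)}$, and every member of $\mathcal F$ is
within $5\eps$ of a member of $\mathcal F_0$.

Now let $y$ be given. Let $T$ be the piecewise linear function with $T(0)=0$
and $T(\ell)=\Top_\ell(y)$ for $\ell=1,\dots,m$, continued as a constant
beyond $m$. It is concave and nondecreasing. For $0\le j\le\log m$ put
\[
 e_j=\lfloor\log T(2^j)\rfloor,\qquad T_j(x)=2^{-e_j}\,T(2^jx)
 \quad\text{for $x\in[1,2]$.}
\]
By concavity and $T(0)=0$, the slopes of $T$ beyond $2^j$ are at most
$T(2^j)/2^j$. It follows that $T_j\in\mathcal F$ and that
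$e_{j+1}-e_j\in\{0,1\}$. Also $T_j\ge1$.

We guess $e_0$, for which there are $O(\log(2DZ))$ possibilities. We also
guess the differences $e_{j+1}-e_j$, and for each $j$ a function
$F_j\in\mathcal F_0$ within $5\eps$ of $T_j$. The total number of guesses is
$m^{O(1/\sqrt\eps)}|I|^{O(1)}$. For an integer $\ell\le m$ with
$2^j\le\ell<2^{j+1}$ let
\[
 \widetilde T(\ell)=2^{e_j}\big(F_j(\ell/2^j)+5\eps\big),
\]
and let $\widetilde T(0)=0$. Let $\widehat T$ be the least nondecreasing
concave function on $[0,m]$ that is at least $\widetilde T$ at the integers.
Then $\widehat T(0)=0$. We put the vector with entries
$v_\ell=\widehat T(\ell)-\widehat T(\ell-1)$ into $\mathcal V$. It is
nonnegative and nonincreasing, and $\Top_\ell(v)=\widehat T(\ell)$.

For the correct guess we have $T\le\widetilde T\le(1+10\eps)T$ at the
integers. The function $(1+10\eps)T$ is itself nondecreasing and concave, so
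also $T\le\widehat T\le(1+10\eps)T$ at the integers. This says that
$y\preceq v\preceq(1+10\eps)y$. \qed
\end{proof}

\end{document}
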